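\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\title{\textbf{Hyperbolic billiards with nearly flat\\
focusing boundaries: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bussolari and Lenci showed that a planar billiard with a focusing arc of
arbitrarily small curvature can be hyperbolic and still fit in a region
independent of that curvature. We give a short proof. Their cone bundle
is the positive quadrant in a suitable frame, and its invariance reduces
to two computations with $2\times2$ matrices. Their spiral corridors,
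whose length diverges as the arc flattens, are replaced by straight
corridors of fixed length.
\end{abstract}

\section{Introduction}

Two mechanisms account for most of the known hyperbolic billiards in the
plane. In Sinai's tables \cite{s} the walls are dispersing, and a
divergent beam of trajectories remains divergent. In Bunimovich's tables
\cite{b1} a focusing wall may make the beam converge, but the next wall
is so far away that the beam passes through its focus and spreads again.
Wojtkowski \cite{w2} used invariant cones to turn this \emph{defocusing
mechanism} into rules for designing tables, which were extended by
Markarian \cite{m}, Donnay \cite{d} and Bunimovich \cite{b2}; see
\cite{cm}. These rules ask for free space in front of a focusing wall,
of the size of its radius of curvature. So the flatter the wall, the
larger the table, although an exactly flat wall needs no space at all.

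Bussolari and Lenci \cite{bl} showed that this growth can be avoided.
Their table is a unit square with three dispersing sides and a focusing
floor of small curvature $k_f$. Two strips of height $h$ and length
$l\ge1/k_f$ open at floor level. They prove hyperbolicity with three
kinds of cones, whose invariance is checked in nine cases. They then
show that $h$ may be taken of order $k_f$, which bounds the area. To
bound the diameter they wind the strips into polygonal spirals, with a
number of sides of order $k_f^{-2}$.

Andrade \cite{a} later proved the Bernoulli property for billiards of
Bussolari and Lenci. The usual separation between walls also fails in
certain track billiards \cite{bd} and in the asymmetric lemons
\cite{bzz,jz}. The lemons give another family of bounded hyperbolic
tables with a nearly flat focusing arc, through a more delicate analysis
of repeated reflections.

\medskip

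We reprove the results on hyperbolicity, area and diameter by means of
two observations.
\begin{enumerate}
\item Each of the cones of \cite{bl} consists of the beams that are
divergent at a well-chosen point of the trajectory. From one such point
to the next, the derivative is, up to sign, a product of nonnegative
matrices. This gives \cite[Thm.~4.2]{bl}, for the same tables and the
same cones (Theorem~\ref{thm-hyp}).

\item The strips need length $1/k_f$ only because their mouths touch the
ends of the focusing arc, so that a particle can enter them from the arc
at any angle. If the mouths are set back by a fixed distance, only rays
of slope $O(k_f)$ get in, and these defocus within a bounded distance.
Straight strips of fixed length then suffice (Theorem~\ref{thm-bdd}).
The new table keeps the square and the focusing arc of \cite{bl}, and it
has sixteen sides for every $k_f$.
\end{enumerate}

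The basic table, the cones, and the idea of treating the arc as flat on
some flights and as defocusing on the others are due to Bussolari and
Lenci. The use of nonnegative matrices and Jacobi fields follows
Wojtkowski \cite{w1,w3}. Lemma~\ref{lem-mat}(a) is a known way to trade a
focusing reflection for a dispersing one; compare \cite{bg} and the
continued fraction reductions in \cite[\S8.7]{cm} and \cite{bzz}. Our
contribution is the factorization in Proposition~\ref{prop-crit} and the
table of Theorem~\ref{thm-bdd}. We do not address ergodicity, or the
square without strips.

\medskip

Section~\ref{sec-prel} fixes the notation. Section~\ref{sec-cones}
derives a criterion for hyperbolicity in terms of lengths of flights. We
apply it to the table of \cite{bl} in Section~\ref{sec-hyp}, and to the
table of bounded diameter in Section~\ref{sec-conf}.

\section{Preliminaries}
\label{sec-prel}

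Our tables $\Omega\subset\R^2$ are compact and are bounded by finitely
many segments and circular arcs. The boundary splits into a flat part
$\Gamma_s$, a dispersing part $\Gamma_d$, where the curvature $k$ is
negative, and a single focusing arc $\Gamma_f$, shorter than a
semicircle, where $k=k_f>0$.

Let $\M$ be the set of pairs $x=(q,u)$ with
$q\in\Gamma_d\cup\Gamma_f$ and $u$ a unit vector pointing into $\Omega$.
Let $\alpha$ be the angle between $u$ and the inner normal. The first
return map $\F:\M\to\M$ of the billiard flow preserves the measure
$d\mu=\cos\alpha\,ds\,d\alpha$, where $s$ is arclength. We discard the
null set of orbits that meet a corner, are tangent to the boundary, or
fail to return, and we write $x_n=\F^nx$.

The \emph{flight} of $x$ is the piece of trajectory from $x_0$ to $x_1$,
including any reflections on $\Gamma_s$. Its length is denoted $\tau$.
Reversing the direction of flights preserves $\mu$. If $O$ is the center
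of the arc containing $q$, we set
\begin{equation}
\label{eq-d}
d(x)=\frac{\cos\alpha}{k}=\langle u,O-q\rangle,\qquad
d_n=d(x_n),\qquad d_n^+=\max\{d_n,0\}.
\end{equation}
Thus $|d(x)|$ is half the chord that the line of $x$ cuts from the full
circle, and $d(x)$ is positive on $\Gamma_f$ and negative on $\Gamma_d$.

The Lyapunov exponent
$\lambda_+(x)=\lim_{n\to\infty}\frac1n\log\|D_x\F^n\|$ exists almost
everywhere, because the integrability condition of Oseledets' theorem
holds for the collision map \cite{ks} and passes to first return maps.
We call the billiard \emph{hyperbolic} if almost every trajectory meets
$\Gamma_d\cup\Gamma_f$ and $\lambda_+>0$ almost everywhere. The exponent
of the full collision map is then positive almost everywhere as well,
since the mean return time to $\M$ is finite.

\section{Geometrical optics and cone bundles}
\label{sec-cones}

A \emph{cone} in $T_x\M$ is the image of
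\[
Q=\{(J,J')\in\R^2 : JJ'\ge0\}
\]
under a linear isomorphism. A measurable bundle of cones $C(x)$ is
\emph{eventually strictly invariant} if, for almost every $x$, we have
$D_x\F\,C(x)\subseteq C(x_1)$, and for some $n\ge1$ the map $D_x\F^n$
sends $C(x)\setminus\{0\}$ into the interior of $C(x_n)$. We use the
following standard theorem.

\begin{theorem}[Wojtkowski \cite{w1,w2}]
\label{thm-w}
If $\F$ has an eventually strictly invariant measurable cone bundle,
then $\lambda_+>0$ almost everywhere.
\end{theorem}

A vector in $T_x\M$ describes an infinitesimal beam of rays. As its
coordinates we take the transversal displacement $J$ and its derivative
$J'$ along the ray, both measured just after the reflection. The beam
focuses at the signed distance $f^+=-J/J'$ ahead of $q$, so $Q$ is the
set of divergent or parallel beams. Put
\[
L(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
K(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
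\]
Free motion for a time $t$ acts on $(J,J')$ by $L(t)$, and a flat
reflection acts by $-I$. By the mirror equation, a reflection on an arc
acts by $-K(-2/d(x))$; see \cite[Chap.~3]{cm}. Hence
\begin{equation}
\label{eq-DF}
D_x\F=\pm K(-2/d_1)\,L(\tau).
\end{equation}
Call a matrix \emph{nonnegative} or \emph{positive} if all its entries
are. An invertible nonnegative matrix maps $Q$ into $Q$, and a positive
one maps $Q\setminus\{0\}$ into the interior of $Q$. Signs in front of
matrices are immaterial, since $Q=-Q$.

The only obstacle to nonnegativity in (\ref{eq-DF}) is a focusing
reflection. It can be absorbed either by free flight or by half of a
nearby dispersing reflection.

\begin{lemma}
\label{lem-mat}
Let $d,\delta,\tau>0$.
\begin{itemize}
\item[(a)] $L(d)\,K(-2/d)\,L(d)=-K(2/d)$.
\item[(b)] If $\tau+\delta<d/2$, then $K(-2/d)\,L(\tau)\,K(1/\delta)$ and
$K(1/\delta)\,L(\tau)\,K(-2/d)$ are positive.
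\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is a direct multiplication. For (b), note that
\[
K(c')\,L(\tau)\,K(c)=
\begin{pmatrix}1+c\tau&\tau\\ c+c'+cc'\tau&1+c'\tau\end{pmatrix}.
\]
When $\{c,c'\}=\{1/\delta,-2/d\}$, the four entries are $\tau$,
$1+\tau/\delta$, $1-2\tau/d$ and $(d-2\tau-2\delta)/(\delta d)$.
\end{proof}

Accordingly, we say that a flight is
\begin{itemize}
\item \emph{long} if $\tau>d_0^++d_1^+$; this includes every flight with
both ends on $\Gamma_d$;
\item a \emph{chord} if it is a single segment with both ends on
$\Gamma_f$, in which case $\tau=d_0+d_1$;
\item \emph{short} if it joins $\Gamma_f$ and $\Gamma_d$, in either
order, and $\tau+\delta<d/2$, where $d$ and $-\delta$ are the values of
(\ref{eq-d}) at its focusing and its dispersing end.
\end{itemize}
These classes are disjoint. Define $C(x)=P(x)\,Q$, where
\begin{equation}
\label{eq-P}
P(x)=\begin{cases}
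K(1/|d_0|) & \text{if } q\in\Gamma_d,\\
I & \text{if } q\in\Gamma_f \text{ is reached by a short flight},\\
K(-2/d_0)\,L(d_0) & \text{if } q\in\Gamma_f \text{ is reached by any
other flight}.
\end{cases}
\end{equation}
In words, we ask that the beam be divergent halfway through the
reflection in the first case, just after it in the second, and at
distance $d_0$ before it in the third.

\begin{proposition}
\label{prop-crit}
If almost every flight is long, short, or a chord, then $C$ is
eventually strictly invariant.
\end{proposition}

\begin{proof}
In the frames (\ref{eq-P}) the derivative is, up to sign,
\[
A(x)=P(x_1)^{-1}K(-2/d_1)\,L(\tau)\,P(x).
\]
The factor $P(x_1)^{-1}K(-2/d_1)$ equals $K(1/|d_1|)$, $K(-2/d_1)$ or
$L(-d_1)$, according to the case of (\ref{eq-P}) that applies to $x_1$.

If the flight of $x$ is short, then $A(x)$ is one of
\[
K(-2/d)L(\tau)K(1/\delta),\qquad K(1/\delta)L(\tau),\qquad
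K(1/\delta)L(\tau)K(-2/d)\,L(d).
\]
The first occurs when the flight ends on $\Gamma_f$, the other two when
it starts there. All three are positive, by Lemma~\ref{lem-mat}(b) or by
inspection.

If the flight is long or a chord, then $t=\tau-d_0^+-d_1^+\ge0$ and
\begin{equation}
\label{eq-long}
A(x)=G\,L(t)\,\bigl[L(d_0^+)P(x)\bigr],\qquad
G=K(1/|d_1|)\ \text{ or }\ G=I.
\end{equation}
By Lemma~\ref{lem-mat}(a), the bracket equals $K(1/|d_0|)$, $L(d_0)$ or
$-K(2/d_0)$ in the three cases of (\ref{eq-P}). So $A(x)$ is nonnegative
up to sign. This proves invariance.

For strictness, we need one matrix along the forward orbit that is
positive up to sign. A short flight provides one, so suppose that there
is no short flight. Consecutive chords advance along $\Gamma_f$ by equal
steps, hence only finitely many occur in a row. Therefore the flight of
some $x_n$ with $n\ge1$ is long. As $x_n$ is not reached by a short
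flight, (\ref{eq-long}) gives $A(x_n)=\pm G\,L(t)K(c)$ with $t,c>0$, and
$G\,L(t)K(c)$ is positive.
\end{proof}

\section{Hyperbolicity}
\label{sec-hyp}

Fix $k_d\in(-\sqrt2,0)$. Let $V$ be the unit square with its top and
lateral sides replaced by dispersing arcs of curvature $k_d$ having the
same endpoints. A \emph{room} is a translated, possibly rescaled, copy of
$V$. Given $h,l>0$, $k_f\in(0,2)$ and $a\in\{\frac12,1\}$, the table
$\Omega$ is the union of
\begin{itemize}
\item the rectangle $B=[-a-l,a+l]\times[0,h]$;
\item the circular segment below $B$ bounded by the minor arc $\Gamma_f$
of curvature $k_f$ with endpoints $(\pm\frac12,0)$;
\item a room with base $[-\frac12,\frac12]\times\{h\}$ and, if $a=1$, two
half-size rooms with bases $[-1,-\frac12]\times\{h\}$ and
$[\frac12,1]\times\{h\}$.
\end{itemize}
The \emph{strips} are the two parts of $B$ where $|q_1|\ge a$. For
$a=\frac12$ we get the \emph{one-room table}, which is that of
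\cite{bl}. For $a=1$ we get the \emph{three-room table} of
Fig.~\ref{fig-table}, to be used in Section~\ref{sec-conf}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=2.2]
\draw[thick,fill=gray!12]
(-2.6,0) -- (-0.5,0) to[bend right=12] (0.5,0) -- (2.6,0) -- (2.6,0.1)
-- (1,0.1) to[bend left=20] (1,0.6) to[bend left=20] (0.5,0.6)
to[bend left=20] (0.5,0.1) to[bend left=20] (0.5,1.1)
to[bend left=20] (-0.5,1.1) to[bend left=20] (-0.5,0.1)
to[bend left=20] (-0.5,0.6) to[bend left=20] (-1,0.6)
to[bend left=20] (-1,0.1) -- (-2.6,0.1) -- cycle;
\node at (0,-0.2) {$\Gamma_f$};
\node at (0,1.15) {$\Gamma_d$};
\node at (-1.8,0.23) {$\Gamma_s$};
\node[right] at (2.6,0.05) {$h$};
\draw[<->] (1,-0.1) -- (2.6,-0.1) node[midway,below] {$l$};
\end{tikzpicture}
\caption{The three-room table, not to scale. In the one-room table the
small rooms are absent and the strips begin at the ends of $\Gamma_f$.}
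\label{fig-table}
\end{figure}

\begin{lemma}
\label{lem-flights}
In both tables, almost every trajectory meets $\Gamma_d\cup\Gamma_f$.
A flight with an end on $\Gamma_f$ is one of the following:
\begin{itemize}
\item a chord;
\item a \emph{direct flight}, that is, a single segment joining
$\Gamma_f$ and $\Gamma_d$;
\item a \emph{strip flight}: it has $\tau>2l$ and, followed from any of
its ends on $\Gamma_f$, it runs straight into a strip.
\end{itemize}
\end{lemma}

\begin{proof}
A trajectory that avoids $\Gamma_d\cup\Gamma_f$ is a billiard trajectory
of the rectangle $B$ that avoids an interval of its bottom side.
Unfolding $B$ to a torus shows that this can happen in only countably
many directions.

Now follow a flight from an end on $\Gamma_f$, reversing time if needed.
Unless it is a chord, it enters $B$ moving upward. Before any
reflection, it then enters either a room or a strip. In a room it keeps
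rising until it hits $\Gamma_d$. In a strip its horizontal velocity
changes only at the far end, so it covers the length $l$ twice.
\end{proof}

We now recall the hypotheses of \cite{bl}. For $q'\in\Gamma_d$, let
$D_{-2}(q')$ be the closed disc of radius $1/(2|k_d|)$ tangent to
$\Gamma_d$ at $q'$ on the outer side. For $q\in\Gamma_f$, let $D_4(q)$ be
the closed disc of radius $1/(4k_f)$ tangent to $\Gamma_f$ at $q$ on the
inner side. The conditions are:
\begin{itemize}
\item[(C1)] for all $q\in\Gamma_f$ and $q'\in\Gamma_d$, the intersection
of the line $qq'$ with $D_{-2}(q')$ is contained in $D_4(q)$;
\item[(C2)] $l\ge1/k_f$.
\end{itemize}
The cones of \cite{bl} are given by
\begin{equation}
\label{eq-BL}
\begin{array}{ll}
-|d_0|\le f^+\le0 & \text{on } \Gamma_d,\\[2pt]
-\infty\le f^+\le0 & \text{on } \Gamma_f, \text{ after a direct flight},\\[2pt]
d_0/2\le f^+\le d_0 & \text{on } \Gamma_f, \text{ after any other flight}.
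\end{array}
\end{equation}

\begin{theorem}
\label{thm-hyp}
If the one-room table satisfies \emph{(C1)} and \emph{(C2)}, then the
bundle \emph{(\ref{eq-BL})} is eventually strictly invariant, and the
billiard is hyperbolic.
\end{theorem}

\begin{proof}
Strip flights are long, because $\tau>2l\ge2/k_f\ge d_0^++d_1^+$.

Consider a direct flight from $q\in\Gamma_f$ to $q'\in\Gamma_d$ with
velocity $u$, and parametrize its line by the distance from $q$. The
discs $D_4(q)$ and $D_{-2}(q')$ cut out the intervals $[0,d/2]$ and
$[\tau,\tau+\delta]$, so (C1) gives $\tau+\delta\le d/2$. Let $O$ and
$O'$ be the centers of the arcs containing $q$ and $q'$. Since
$d=\langle u,O-q\rangle$ and $\tau+\delta=\langle u,O'-q\rangle$,
equality means that $\langle u,O+q-2O'\rangle=0$. For each $O'$, and each
$q$ with at most one exception, this leaves two values of $u$. So almost
every direct flight is short, in either direction of travel.

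By Lemma~\ref{lem-flights}, Proposition~\ref{prop-crit} applies, and the
short flights are the direct ones up to a null set. The columns of the
three matrices (\ref{eq-P}) have focal distances $\{-|d_0|,0\}$,
$\{\infty,0\}$ and $\{d_0/2,d_0\}$, and their positive combinations fill
the intervals (\ref{eq-BL}). Thus $C$ is the bundle (\ref{eq-BL}) almost
everywhere. Hyperbolicity follows from Theorem~\ref{thm-w}.
\end{proof}

\section{Confining the table to a bounded region}
\label{sec-conf}

To be long, a strip flight need only exceed the sum of the values of $d$
at its focusing ends, and this sum can be far smaller than $2/k_f$. In
the three-room table it stays bounded as $k_f\to0$, because the steeper
rays are intercepted by the rooms.

\begin{theorem}
\label{thm-bdd}
Fix $k_d\in(-\sqrt2,0)$ and put $H=40+12/|k_d|$. For every
$k_f\in(0,1/H]$, the three-room table with
\[
h=Hk_f,\qquad l=2H+1
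\]
is hyperbolic. It is contained in $[-2H-2,2H+2]\times[-\frac12,2]$, so
its area and diameter are bounded independently of $k_f$.
\end{theorem}

\begin{proof}
The inclusion holds because $h\le1$. Write $R=1/k_f$ and $r=1/|k_d|$, so
that $Rh=H$. The center of $\Gamma_f$ is $O=(0,\sqrt{R^2-1/4})$. For
$q\in\Gamma_f$, the vector $O-q$ has horizontal component at most
$\frac12$ in absolute value, and vertical component between $R/2$ and
$R$. By (\ref{eq-d}), a ray that leaves $\Gamma_f$ with velocity
$u=(u_1,u_2)$, $u_2>0$, satisfies
\begin{equation}
\label{eq-est}
\tfrac12Ru_2-\tfrac12\ \le\ d\ \le\ Ru_2+\tfrac12 .
\end{equation}
We follow flights from their focusing ends, reversing time if needed.

\emph{Direct flights are short.} The ends of such a flight differ by at
most $\frac32$ horizontally and $\frac52$ vertically, so $\tau<3$. The
flight rises by at least $h$, so $u_2>h/3$. Also $\delta\le r$. By
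(\ref{eq-est}),
\[
d>\frac H6-\frac12>2(3+r)>2(\tau+\delta).
\]

\emph{Strip flights are long.} The ray enters $B$ at a point with
$|q_1|\le\frac12$, and it reaches $|q_1|=1$ having risen by at most $h$
more. Hence $u_2\le2h$, and (\ref{eq-est}) gives $d\le2H+\frac12<l$. This
holds at each focusing end, so $\tau>2l>d_0^++d_1^+$.

Lemma~\ref{lem-flights}, Proposition~\ref{prop-crit} and
Theorem~\ref{thm-w} now give hyperbolicity.
\end{proof}

\begin{remark}
The estimate for direct flights holds unchanged in the one-room table.
That table is therefore hyperbolic for $h=Hk_f$ and $l=1/k_f$, and its
two strips have total area $2H$. This recovers the family of bounded
area in \cite{bl}. In both families every direct flight has $\tau<d/2$.
A parallel beam reflected by $\Gamma_f$ along such a flight hits the next
wall before it has focused, so these tables lie outside the scope of the
classical defocusing rules.
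\end{remark}

\end{document}
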